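\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\cc}{\mathcal C}
\newcommand{\bu}{\mathbf u}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ker}{\operatorname{Ker}}
\numberwithin{equation}{section}

\begin{document}

\title{Groups of homological dimension one need not be colimits of groups of cohomological dimension one}
\author{Claude}
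\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each prime $p$ we construct an infinite two-generator $p$-group of homological dimension one over $\zz[1/p]$ in which no infinite finitely generated subgroup is a filtered colimit of groups of cohomological dimension at most one. This disproves a conjecture of Bridson and Kropholler over every nonzero commutative ring in which some prime is invertible, and in particular over every field. The group is a direct limit of subgroups of finite extensions of graph products of cyclic groups.
\smallskip

\paragraph{AMS classification numbers.} Primary: 20J05, 20F65. Secondary: 20E08, 20F50.
\end{abstract}

\section*{Introduction}

Let $k$ be a nonzero commutative ring. The \emph{homological dimension} of a group $G$ over $k$, denoted $\hd_kG$, is the flat dimension of the trivial $kG$-module $k$. The \emph{cohomological dimension}, $\cd_kG$, is the projective dimension of the same module. Thus $\hd_kG\le 1$ if and only if $H_2(G;M)=0$ for every $kG$-module $M$.

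The groups with $\cd_kG\le1$ are known. Over $\zz$ they are the free groups, by Stallings \cite{stallings} and Swan \cite{swan}. Dunwoody \cite{dunwoody} showed that in general they are the groups which act on a tree with finite stabilizers whose orders are invertible in $k$.

The condition $\hd_kG\le 1$ is weaker. Write $\cc_\ell(k)$ for the class of filtered colimits of groups of cohomological dimension at most $\ell$ over $k$. (The maps in the system need not be injective.) Homology commutes with filtered colimits, so every group in $\cc_1(k)$ has $\hd_k\le1$. For example, the lamplighter group $(\zz/2)\wr\zz$ is the colimit of a sequence of surjections between virtually free groups. Its rational homological dimension is $1$, although it is finitely generated and not virtually free. Bridson and Kropholler proposed that all examples arise in this way.

\begin{Conjecture}\textup{(\cite[Conj.~II.1]{bk}).}
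A group has homological dimension at most one over $k$ if and only if it belongs to $\cc_1(k)$.
\end{Conjecture}

They proved this for elementary amenable groups \cite[Prop.~II.12]{bk}. They also asked whether, for each $\ell$, every group of homological dimension $\ell$ belongs to $\cc_\ell(k)$ \cite[Question~II.13]{bk}. The conjecture holds for finitely presented groups, since finitely presented flat modules are projective. For $k=\zz$ it amounts to Bieri's question \cite{bieri} whether groups of homological dimension one are locally free. Kropholler, Linnell and L\"uck \cite{kll} answered that question affirmatively for groups which satisfy the Atiyah Conjecture.

We show that the conjecture fails as soon as some prime $p$ is invertible in $k$. The reason is that homology over $k$ can be killed on a subgroup of $p$-power index, while an action of such a subgroup on a tree need not extend to the whole group. We construct a sequence of surjections $\Lambda_0\to\Lambda_1\to\cdots$ between infinite groups with Serre's fixed point property FA. On a subgroup of $p$-power index, each of these maps factors through a group with $\cd_k\le 1$.

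Each $\Lambda_i$ lies in a finite extension of a graph product of copies of $\zz/p$. The vertices of the next graph are walls in a finite quotient of the Cayley graph of the current graph product. The map which records the walls crossed by a path is adapted from Haglund--Wise \cite{hw}. Repeatedly using a finite quotient of one right-angled group to define the next one is an idea of Januszkiewicz--\'Swi\k{a}tkowski \cite{js} and Osajda \cite{osajda}, who used it to raise cohomological dimension.

In \S\ref{s:prelim} we recall some facts about trees and prove two lemmas on words in graph products. The inductive step is carried out in \S\ref{s:step}. In \S\ref{s:limit} we pass to the limit and obtain the following.

\begin{Theorem}\textup{(cf.~Theorem~\ref{t:main}).}
For each prime $p$ there is an infinite two-generator $p$-group $G$ such that, for every nonzero commutative ring $k$ in which $p$ is invertible, $\hd_kG=1$ and $G\notin\cc_1(k)$.
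\end{Theorem}

The conjecture cannot be repaired by passing to a subgroup of finite index, or by building groups from $\cc_1(k)$ through extensions. Indeed, it fails in every part of $G$ where it could fail. (A \emph{section} of a group is a quotient of a subgroup.)

\begin{Theorem}\textup{(cf.~Theorem~\ref{t:main}\,(3)).}
With $G$ and $k$ as above, every infinite finitely generated section of $G$ has homological dimension one over $k$, and none of them embeds in a member of $\cc_1(k)$.
\end{Theorem}

Over these rings, the question of Bridson and Kropholler has a negative answer in every positive dimension.

\begin{Theorem}\textup{(cf.~Corollary~\ref{c:higher}).}
For each $\ell\ge1$, the group $G\times\zz^{\ell-1}$ has homological dimension $\ell$ over $k$ and does not belong to $\cc_\ell(k)$.
\end{Theorem}

The construction depends on torsion, and we make no claim about rings, such as $\zz$, in which no prime is invertible. From now on $p$ is a fixed prime and $k$ is a nonzero commutative ring in which $p$ is invertible.

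\section{Trees and graph products}\label{s:prelim}

\subsection{Groups acting on trees}\label{ss:trees}

All actions on trees are without inversions. A group has \emph{property FA} if each of its actions on a tree fixes a vertex. Finite groups have this property, and it passes to quotients.

\begin{theorem}\label{t:dunwoody}\textup{(Dunwoody \cite{dunwoody}).}
A group has $\cd_k\le1$ if and only if it acts on a tree so that each vertex stabilizer is finite, of order invertible in $k$.
\end{theorem}

\begin{proposition}\label{p:serre}\textup{(Serre \cite[I.6.5 and I.5.4]{serre}).}
Suppose a group $E$ acts on a tree $T$.
\begin{enumerate}[\upshape (1)]
\item If $E$ is generated by a finite set $Y$, and each of the elements $y$ and $yz$, for $y,z\in Y$, fixes a vertex, then $E$ fixes a vertex.
\item If $E$ is generated by elements which fix vertices, then $E\backslash T$ is a tree.
\end{enumerate}
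\end{proposition}

A homomorphism from a finitely presented group to a filtered colimit factors through one of the terms. This gives an obstruction to membership in $\cc_1(k)$.

\begin{lemma}\label{l:obstruction}
Suppose $K$ is generated by a finite set $Y$ and that $\langle y,z\rangle$ is finite for all $y,z\in Y$. If $K$ embeds in a member of $\cc_1(k)$, then $K$ is finite.
\end{lemma}

\begin{proof}
For some $n\ge1$, $K$ is a quotient of
\[
E=\langle\, Y\mid y^n=(yz)^n=1\text{ for all }y,z\in Y\,\rangle .
\]
The group $E$ is finitely presented, and it has property FA by Proposition~\ref{p:serre}\,(1). If $K\le\varinjlim G_\lambda$ with $\cd_kG_\lambda\le1$, then the map $E\to\varinjlim G_\lambda$ factors through some $G_\lambda$. By Theorem~\ref{t:dunwoody}, the image of $E$ in $G_\lambda$ is finite. Hence so is $K$.
\end{proof}

\subsection{Words in a graph product}\label{ss:words}

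Let $L$ be a finite simplicial graph with vertex set $V$. The \emph{graph product} of copies of $\zz/p$ over $L$ is
\[
W=W_L:=\langle\, s_v,\ v\in V\mid s_v^p=1,\ s_us_v=s_vs_u\text{ when $u$ is adjacent to $v$}\,\rangle .
\]
For $S\subseteq V$, the \emph{special subgroup} $W_S$ is generated by $\{s_v\}_{v\in S}$. It is \emph{proper} if $S\ne V$. Killing the other generators defines a retraction $W\to W_S$, and $W_S$ is the graph product over the subgraph induced on $S$.

The \emph{star} $\St(v)$ consists of $v$ and its neighbors. Two vertices $a$, $b$ are \emph{distant} if no star contains both. In that case $a$ and $b$ are distinct and nonadjacent, and every other vertex fails to be adjacent to at least one of them. So if $L$ has a pair of distant vertices, then the complement of $L$ is connected and every star is a proper subset of $V$.

A \emph{word} is a finite sequence $\bu=v_1\cdots v_n$ of vertices. It represents the element $s_\bu:=s_{v_1}\cdots s_{v_n}$. Since the generators have finite order, every element of $W$ is represented by a word. Two words are \emph{equivalent} if they differ by a sequence of interchanges of consecutive letters which are adjacent in $L$. Such moves preserve the relative order of any two letters which are not adjacent in $L$. A word is \emph{reduced} if no equivalent word contains $p$ consecutive equal letters. Subwords (strings of consecutive letters) of reduced words are reduced. An element represented by a nonreduced word is also represented by a shorter word.

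We use a version of the Magnus expansion (cf.~\cite{dk} for the case of infinite cyclic vertex groups). In the group algebra $\ff_pW$ put $x_v:=s_v-1$ and $x_\bu:=x_{v_1}\cdots x_{v_n}$. In these generators the defining relations of $\ff_pW$ are $x_v^p=0$ and, for adjacent vertices, $x_ux_v=x_vx_u$. Thus $\ff_pW$ is the algebra of the monoid of equivalence classes of words, modulo the span of the nonreduced classes. In particular, it is graded by length, and it has a basis consisting of one monomial $x_\bu$ for each class of reduced words. Let $I$ be the augmentation ideal, so that $I^m$ is spanned by the monomials of length at least $m$. For $m\ge1$ put
\[
W(m):=W\cap(1+I^m).
\]
This is a normal subgroup of $W$, invariant under automorphisms of $L$. Its index is a power of $p$, because $(1+I)/(1+I^m)$ is a finite $p$-group.

\begin{lemma}\label{l:magnus}
Let $P=W_{S_1}\cdots W_{S_r}$ be a product of special subgroups, let $\bu$ be a reduced word of length $n$, and let $m>n$. If $s_\bu\in P\,W(m)$, then $\bu$ is equivalent to a concatenation $\bu_1\cdots\bu_r$ in which all letters of $\bu_i$ belong to $S_i$.
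\end{lemma}

\begin{proof}
We have $s_\bu=(1+x_{v_1})\cdots(1+x_{v_n})$, so the component of $s_\bu$ in degree $n$ is the basis element $x_\bu$. By hypothesis, $s_\bu$ is congruent modulo $I^m$ to some $w\in P$. Hence $x_\bu$ occurs in $w$ with coefficient $1$. But $w$ is a linear combination of monomials $x_{\bu_1\cdots\bu_r}$ of the stated form, and each of these is either zero or a basis element.
\end{proof}

\begin{lemma}\label{l:axis}
Suppose $L$ has a pair of distant vertices and that $g\in W$ is not conjugate into a proper special subgroup. Let $\bu$ be a shortest word representing a conjugate of $g$, and let $n$ be its length.
\begin{enumerate}[\upshape (1)]
\item Every vertex occurs in $\bu$, and every power $\bu^d$, $d\ge1$, is reduced.
\item For each $r\ge1$ there is a $d\ge1$ such that $s_\bu^d\notin P\,W(dn+1)$ for every product $P$ of $r$ proper special subgroups.
\end{enumerate}
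\end{lemma}

\begin{proof}
(1) The first assertion follows from the hypothesis on $g$. By minimality, every cyclic permutation of $\bu$ is reduced. Suppose that $p$ occurrences of a vertex $v$ in $\bu^d$ can be brought together. Consider the subword of $\bu^d$ running from the first of these occurrences to the last. All of its letters lie in $\St(v)$, so it is not reduced. Since $\St(v)\ne V$, its length is less than $n$. It is therefore a subword of a cyclic permutation of $\bu$, a contradiction.

(2) Choose a closed walk in the complement of $L$ which visits every vertex, and let $l$ be its length. Put $d=rl$, and let $w_1,\dots,w_d$ be the sequence of vertices obtained by going around this walk $r$ times. Mark an occurrence of $w_j$ in the $j$th copy of $\bu$ in $\bu^d$. Successive marked letters are not adjacent in $L$, so the marked letters appear in the same order in every word equivalent to $\bu^d$. If such a word is cut into $r$ pieces, then one piece contains $l$ successive marked letters, and hence contains every vertex. Now apply Lemma~\ref{l:magnus}.
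\end{proof}

\subsection{Walls and residues}\label{ss:walls}

Let $C$ be the Cayley graph of $W$. For each $w\in W$ and $v\in V$ it has an oriented edge $(w,v)$ from $w$ to $ws_v$. A path may traverse edges in either direction.

The \emph{wall} of the edge $(w,v)$ is the pair $(wW_{\St(v)},v)$. We call $v$ the \emph{type} of this wall and the coset $wW_{\St(v)}$ its \emph{carrier}. A path \emph{crosses} the walls of its edges.

By a \emph{residue} we mean a coset $R=wW_S$ of a proper special subgroup. The \emph{edges of $R$} are the $(y,v)$ with $y\in R$ and $v\in S$, and the \emph{walls of $R$} are the walls of these edges. Any two elements of $R$ are joined by a path of edges of $R$. The carrier of a wall of $R$ meets $R$. If all stars are proper subsets of $V$, then the carrier of any wall $\omega$ is a residue which has $\omega$ among its walls.

Suppose a group $Q$ acts on $L$. Then $W\rtimes Q$ acts on $C$ by $(wq)\cdot y=w\,q(y)$, and it permutes the walls and the residues. The subgroup $W$ preserves types. The stabilizer in $W$ of the wall of $(w,v)$ is $wW_{\St(v)}w^{-1}$.

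\section{From one graph product to the next}\label{s:step}

\subsection{Admissible triples}\label{ss:admissible}

\begin{definition}\label{d:admissible}
Let $L$ be a finite graph, let $Q$ be a finite $p$-group acting on $L$ (not necessarily faithfully), and let $\Lambda$ be a subgroup of $W\rtimes Q$, where $W=W_L$. The triple $(L,Q,\Lambda)$ is \emph{admissible} if the following hold.
\begin{enumerate}[(a)]
\item $\Lambda$ is finitely generated and has property FA.
\item $\Lambda$ projects onto $Q$, and $Q$ is transitive on the vertices of $L$.
\item There are distant vertices $a$, $b$ such that $\Lambda\cap W$ has infinite image under the retraction $\pi:W\to W_{\{a,b\}}=\zz/p*\zz/p$.
\end{enumerate}
\end{definition}

Fix an admissible triple for the rest of this section. Put
\[
U:=\Lambda\cap\Ker\bigl(W\to(\zz/p)^V\bigr).
\]
This is a normal subgroup of $p$-power index in $\Lambda$, so it is finitely generated. Let $\Phi$ be the group of homomorphisms $U\to\zz$ which vanish on the stabilizer in $U$ of every wall. It is free abelian of finite rank, and it is invariant under conjugation by $\Lambda$.

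\begin{lemma}\label{l:characters}\hfil
\begin{enumerate}[\upshape (1)]
\item Some $g\in U$ is not conjugate in $W$ into any proper special subgroup.
\item The rank of $\Phi$ is at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi(U)$ is infinite by (c). It lies in the kernel of $\zz/p*\zz/p\to(\zz/p)^2$, so it is free. Composing $\pi$ with a surjection $\pi(U)\to\zz$ gives a nonzero homomorphism $\varphi:U\to\zz$. If $S$ does not contain both $a$ and $b$, then $\pi$ takes each conjugate of $W_S$ to a finite group. Since $\pi(U)$ is torsion-free,
\begin{equation}\label{e:vanish}
\varphi(U\cap wW_Sw^{-1})=0\quad\text{whenever $w\in W$ and $\{a,b\}\not\subseteq S$.}
\end{equation}

(1) For each $v\in V$, use (b) to choose $h_v\in\Lambda$ whose image in $Q$ takes $v$ to $a$. Put $\varphi_v(y):=\varphi(h_vyh_v^{-1})$. By \eqref{e:vanish}, $\varphi_v$ vanishes on each element of $U$ which is conjugate in $W$ into $W_{V-\{v\}}$. A group is not covered by the kernels of finitely many nonzero homomorphisms to $\zz$, so there is a $g\in U$ with $\varphi_v(g)\ne0$ for all $v$.

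(2) Since $a$ and $b$ are distant, \eqref{e:vanish} shows that $\varphi\in\Phi$. If $\Phi$ had rank $1$, then $\Ker\varphi$ would be normal in $\Lambda$ and $\Lambda/\Ker\varphi$ would be infinite and virtually cyclic. Such a group maps onto $\zz$ or onto the infinite dihedral group, contrary to (a).
\end{proof}

Let $B$ be the quotient of $U$ by the intersection of the kernels of the elements of $\Phi$. It is free abelian of rank at least $2$. For a power $N$ of $p$, let $U_N$ be the preimage of $NB$ in $U$. This is a normal subgroup of $p$-power index in $\Lambda$. It contains the stabilizer in $U$ of every wall, so each $U$-orbit of walls splits into $[U:U_N]$ orbits of $U_N$, and
\begin{equation}\label{e:index}
[U:U_N]\ge N^2 .
\end{equation}

\subsection{The graph of walls}\label{ss:newgraph}

The next triple depends on two choices: a $\Lambda$-orbit of walls $\Omega$, and a subgroup $\Gamma\le U$ which is normal and of $p$-power index in $\Lambda$. In this subsection both are arbitrary.

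Put $Q':=\Lambda/\Gamma$ and $V':=\Gamma\backslash\Omega$. Write $\bar h$ for the image of $h\in\Lambda$ in $Q'$, and $[\omega]$ for the image of $\omega\in\Omega$ in $V'$. The finite $p$-group $Q'$ is transitive on $V'$, so $V'$ is finite. Let $L'$ be the graph on $V'$ in which two distinct vertices are adjacent if they can be represented by two walls of a single residue. Then $Q'$ acts on $L'$. Put $W':=W_{L'}$.

Label an edge of $C$ by the generator $s_{[\omega]}\in W'$ if its wall $\omega$ lies in $\Omega$, and by $1$ otherwise. The label of a path is the product of the labels of its edges, inverted for the edges traversed backwards.

Every closed path has trivial label. It suffices to check this on the loops given by the defining relators of $W$. The $p$ edges of a loop for $s_v^p$ all have the same wall. In a loop for the commutator of $s_u$ and $s_v$ based at $w$, opposite edges have the same wall. The two walls which occur are walls of the residue $wW_{\St(u)}$, so their labels commute.

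Hence, for $y,z\in W$, the label $\theta(y,z)$ of a path from $y$ to $z$ is well defined. It satisfies
\[
\theta(x,y)\theta(y,z)=\theta(x,z)\quad\text{and}\quad
\theta(h\cdot y,h\cdot z)=\bar h\bigl(\theta(y,z)\bigr)\quad\text{for }h\in\Lambda.
\]
These identities show that the formula
\[
\rho(h):=\theta(1,h\cdot1)\,\bar h
\]
defines a homomorphism $\rho:\Lambda\to W'\rtimes Q'$, and that for every $y\in W$,
\begin{equation}\label{e:basepoint}
\rho(h)=\theta(1,y)\,\bigl(\theta(y,h\cdot y)\,\bar h\bigr)\,\theta(1,y)^{-1}.
\end{equation}
Put $\Lambda':=\rho(\Lambda)$. Note that $\Lambda'\cap W'=\rho(\Gamma)$.

\begin{lemma}\label{l:finite}
If a subgroup $K\le\Lambda$ stabilizes a residue, then $\rho(K)$ is a finite $p$-group.
\end{lemma}

\begin{proof}
Let $R$ be the residue and pick $y\in R$. The walls of $R$ which lie in $\Omega$ represent a set $\sigma$ of pairwise adjacent vertices of $L'$, so $W'_\sigma$ is a finite $p$-group. For $h\in K$, the vertices $y$ and $h\cdot y$ are joined by a path of edges of $R$; hence $\theta(y,h\cdot y)\in W'_\sigma$. By \eqref{e:basepoint}, $\rho(K\cap\Gamma)$ lies in a conjugate of $W'_\sigma$. Finally, $K\cap\Gamma$ is normal of $p$-power index in $K$.
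\end{proof}

\begin{proposition}\label{p:homology}
For every $k\Lambda'$-module $M$, the map $\rho_*:H_2(\Lambda;M)\to H_2(\Lambda';M)$ is zero.
\end{proposition}

\begin{proof}
Since $a$ and $b$ are distinct and nonadjacent,
\[
W=W_{V-\{a\}}*_{W_{V-\{a,b\}}}W_{V-\{b\}} .
\]
Let $T$ be the Bass--Serre tree of this splitting. Its vertices are residues. So, by Lemma~\ref{l:finite}, $\rho(U_x)$ is a finite $p$-group for each vertex $x$ of $T$, where $U_x$ denotes the stabilizer of $x$ in $U$.

Let $D$ be the subgroup generated by all the $U_x\cap\Ker\rho$. It is normal in $U$ and contained in $\Ker\rho$. By Proposition~\ref{p:serre}\,(2), $D\backslash T$ is a tree. The group $U/D$ acts on this tree, and the stabilizer of the image of $x$ is $U_x/(U_x\cap D)\cong\rho(U_x)$. By Theorem~\ref{t:dunwoody}, $\cd_k(U/D)\le1$. Therefore the composite
\[
H_2(U;M)\longrightarrow H_2(\Lambda;M)\overset{\rho_*}{\longrightarrow}H_2(\Lambda';M)
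\]
factors through $H_2(U/D;M)=0$. The first arrow is onto, since its composite with the transfer is multiplication by $[\Lambda:U]$ (cf.~\cite[III.9]{brown}), and this index is invertible in $k$.
\end{proof}

\subsection{Admissibility of the new triple}\label{ss:persist}

For a careless choice of $\Gamma$, the graph $L'$ can be complete, and then $\Lambda'$ is finite. The next proposition shows how to avoid this.

\begin{proposition}\label{p:admissible}
There are a $\Lambda$-orbit of walls $\Omega$ and an integer $m$ such that $(L',Q',\Lambda')$ is admissible whenever $\Gamma\le W(m)$.
\end{proposition}

\begin{proof}
Conditions (a) and (b) of Definition~\ref{d:admissible} hold for all choices, so only (c) is at issue.

Let $g\in U$ be as in Lemma~\ref{l:characters}\,(1). Write $g=y_0s_\bu y_0^{-1}$, where $y_0\in W$ and $\bu=v_0\cdots v_{n-1}$ is as in Lemma~\ref{l:axis}. Define $v_i$ and $y_i$ for all $i\in\zz$ by $v_{i+n}=v_i$ and $y_{i+1}=y_is_{v_i}$. The edges $(y_i,v_i)$ form a bi-infinite path in $C$. Let $\omega_i$ be the wall of $(y_i,v_i)$. Then $gy_i=y_{i+n}$ and $g\omega_i=\omega_{i+n}$. By Lemma~\ref{l:axis}\,(1), each word $v_i\cdots v_j$ is reduced.

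Let $d$ be given by Lemma~\ref{l:axis}\,(2) with $r=5$. Put
\[
\Omega:=\Lambda\omega_0,\qquad m:=dn+1 .
\]
Suppose $\Gamma\le W(m)$. We verify (c) for the vertices $a':=[\omega_0]$ and $b':=[g^d\omega_0]$.

\emph{The vertices $a'$ and $b'$ are distant.} Suppose both lie in the star of some vertex. After translating by elements of $\Gamma$, we find a wall $\omega$, an element $\gamma\in\Gamma$ and residues $R_1$, $R_2$ such that $\omega_0$ and $\omega$ are walls of $R_1$, while $\omega$ and $\gamma g^d\omega_0$ are walls of $R_2$. (If $[\omega]$ equals $a'$ or $b'$, the corresponding residue can be taken to be the carrier of $\omega$.) Consider the five residues
\[
\text{carrier of }\omega_0,\quad R_1,\quad\text{carrier of }\omega,\quad R_2,\quad\text{carrier of }\gamma g^d\omega_0 .
\]
Each meets the next. The first contains $y_0$ and the last contains $\gamma g^dy_0$. Hence $y_0^{-1}\gamma g^dy_0=(y_0^{-1}\gamma y_0)s_\bu^d$ lies in a product $P$ of five proper special subgroups. Since $W(m)$ is normal in $W$, it follows that $s_\bu^d\in P\,W(m)$. This contradicts the choice of $d$.

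\emph{The crossings of $a'$ occur in well separated clusters.} Put
\[
J:=\{i\in\zz\mid\omega_i\in\Gamma\omega_0\}.
\]
The edge $(y_i,v_i)$ is labelled $s_{a'}$ exactly when $i\in J$. Since $g$ normalizes $\Gamma$, it is labelled $s_{b'}$ exactly when $i\in J+dn$. Since $\Gamma$ preserves types, $v_i=v_0$ for all $i\in J$.

Suppose $i,j\in J$ and $0<j-i\le dn$. Then $y_jW_{\St(v_0)}=\gamma y_iW_{\St(v_0)}$ for some $\gamma\in\Gamma$, so
\[
s_{v_i}\cdots s_{v_{j-1}}=y_i^{-1}y_j\in W_{\St(v_0)}\,W(m).
\]
By Lemma~\ref{l:magnus}, all of $v_i,\dots,v_j$ lie in $\St(v_0)$.

Divide $J$ into \emph{clusters} by cutting it wherever two successive elements differ by more than $dn$. By the previous paragraph, all letters between two elements of one cluster lie in $\St(v_0)$. Any $n$ consecutive letters include a vertex outside $\St(v_0)$, so each cluster has diameter less than $n$. Moreover, each cluster has at most $p-1$ elements. Otherwise $p$ occurrences of $v_0$ could be brought together in one of the reduced words $v_i\cdots v_j$.

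\emph{The image in $W'_{\{a',b'\}}$ is infinite.} A cluster has diameter less than $dn$, and it is separated from the next cluster by more than $dn$. So the translate of a cluster by $dn$ lies strictly between that cluster and the next one. Choose $t\ge1$ with $g^t\in\Gamma$. Then $J$ is invariant under translation by $tn$, and it contains $0$. Let $i$ be the first element of a cluster. The retraction $W'\to W'_{\{a',b'\}}$ takes $\theta(y_i,g^ty_i)=\theta(y_i,y_{i+tn})$ to a product
\[
s_{a'}^{e_1}s_{b'}^{e_1}\,s_{a'}^{e_2}s_{b'}^{e_2}\cdots s_{a'}^{e_c}s_{b'}^{e_c},
\]
where $c\ge1$ and $e_1,\dots,e_c$ are the sizes of the clusters in one period. Since $0<e_j<p$, this element of $\zz/p*\zz/p$ has infinite order. By \eqref{e:basepoint}, $\theta(y_i,g^ty_i)$ is conjugate in $W'$ to $\rho(g^t)\in\Lambda'\cap W'$. This proves (c).
\end{proof}

\subsection{Finitely generated subgroups}\label{ss:subgroups}

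Propositions~\ref{p:homology} and \ref{p:admissible} already suffice to produce a counterexample to the conjecture. The next result gives control over its subgroups. Its proof compares the length of generators, which is linear in $N$, with the number of orbits of walls, which is at least quadratic.

\begin{proposition}\label{p:subgroups}
Fix $\Omega$, and let $K$ be a finitely generated subgroup of $\Lambda$. Then there are a power $N$ of $p$ and a finite generating set $Y$ for $K\cap U_N$ with the following property: if $\Gamma\le U_N$ and $y,z\in Y$, then $\rho(\langle y,z\rangle)$ stabilizes a residue of $W'$.
\end{proposition}

\begin{proof}
Choose generators $z_1,\dots,z_l$ for $K\cap U$, with $l\ge1$. Choose $\delta$ so that each $z_i$ is joined to $1$ by a path in $C$ of length at most $\delta$. Let $N$ be a power of $p$ with $N>4l\delta$.

The quotient $(K\cap U)/(K\cap U_N)$ embeds in $B/NB$. So it has coset representatives of the form $z_1^{e_1}\cdots z_l^{e_l}$, with $0\le e_i<N$. By Schreier's lemma, $K\cap U_N$ has a finite generating set $Y$ whose elements are products of at most $2lN$ of the $z_i^{\pm1}$. Each element of $Y$ is therefore joined to $1$ by a path of length at most $2lN\delta$.

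Fix $y,z\in Y$. The two corresponding paths have at most $4lN\delta<N^2$ edges in all. By \eqref{e:index}, $\Omega$ contains at least $N^2$ orbits of $U_N$. Hence there is an orbit $\Omega_0\subseteq\Omega$ of $U_N$ none of whose walls is crossed by either path. Any $h\in\langle y,z\rangle$ is joined to $1$ by a concatenation of $U_N$-translates of these two paths and their reverses, and this concatenation also crosses no wall of $\Omega_0$.

Now suppose $\Gamma\le U_N$. Then $S:=\Gamma\backslash(\Omega-\Omega_0)$ is a proper subset of $V'$. For $h\in\langle y,z\rangle$ we have $\theta(1,h\cdot 1)\in W'_S$ and $\bar hS=S$. So $\rho(h)$ stabilizes the residue $W'_S$.
\end{proof}

\section{The limit group}\label{s:limit}

\subsection{Dimension one}\label{ss:one}

Let $L_0$ be the cycle with vertex set $\zz/p^3$, and let $Q_0=\langle\tau\rangle\cong\zz/p^3$ act by the rotation $i\mapsto i+1$. Put
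\[
\Lambda_0:=W_{L_0}\rtimes Q_0=\langle\, s,\tau\mid s^p=\tau^{p^3}=[s,\tau s\tau^{-1}]=1\,\rangle .
\]

\begin{lemma}\label{l:start}
The triple $(L_0,Q_0,\Lambda_0)$ is admissible.
\end{lemma}

\begin{proof}
Since $p^3\ge8$, the vertices $0$ and $3$ are distant. So conditions (b) and (c) hold, and it remains to prove property FA.

Let $\Lambda_0$ act on a tree, and let $o$ be a vertex fixed by $\tau$. Let $T_i$ be the fixed subtree of $s_i$, and let $o_i$ be the vertex of $T_i$ nearest to $o$. Then $\tau o_i=o_{i+1}$, so all the $o_i$ are at the same distance from $o$. The group $\langle s_i,s_{i+1}\rangle$ is finite, so $T_i\cap T_{i+1}$ contains a vertex. The geodesic from $o$ to that vertex passes through both $o_i$ and $o_{i+1}$. Hence $o_i=o_{i+1}$ for all $i$, and this common vertex is fixed by $\Lambda_0$.
\end{proof}

List the finitely generated subgroups of $\Lambda_0$ as $K_0,K_1,\dots$. We define admissible triples $(L_i,Q_i,\Lambda_i)$ and surjections $\rho_i:\Lambda_i\to\Lambda_{i+1}$ by induction. Given the $i$th triple, choose $\Omega$ and $m$ by Proposition~\ref{p:admissible}. Then choose $N$ by applying Proposition~\ref{p:subgroups} to the image of $K_i$ in $\Lambda_i$. The subgroup
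\[
\Gamma:=U_N\cap W_{L_i}(m)
\]
is normal of $p$-power index in $\Lambda_i$. Let the next triple and $\rho_i$ be those constructed from $\Omega$ and $\Gamma$ in \S\ref{ss:newgraph}. Finally, put
\[
G:=\varinjlim\Lambda_i .
\]
None of these choices involves the ring $k$.

\begin{theorem}\label{t:main}\hfil
\begin{enumerate}[\upshape (1)]
\item $G$ is infinite and is generated by two elements. The order of each element of $G$ is a power of $p$.
\item $\hd_kG=1$ and $G\notin\cc_1(k)$.
\item More generally, if $X$ is an infinite finitely generated section of $G$, then $\hd_kX=1$ and $X$ does not embed in any member of $\cc_1(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that every finitely generated subgroup $K$ of $G$ has the following property.
\begin{enumerate}
\item[($*$)] $K$ has a subgroup of $p$-power index with a finite generating set $Y$ such that $\langle y,z\rangle$ is a finite $p$-group for all $y,z\in Y$.
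\end{enumerate}
Indeed, $K$ is the image of some $K_i$. By Proposition~\ref{p:subgroups}, the image of $K_i$ in $\Lambda_{i+1}$ has a subgroup of $p$-power index with a finite generating set, any two of whose elements stabilize a common residue. By Lemma~\ref{l:finite}, applied at the next step, any two of these generators generate a finite $p$-group in $\Lambda_{i+2}$. Property ($*$) passes to quotients. So it holds for $K$, and indeed for every finitely generated section of $G$.

(1) $G$ is a quotient of $\Lambda_0$, so it has two generators. If $G$ were finite, then the kernel of $\Lambda_0\to G$ would be finitely generated and so would have trivial image in some $\Lambda_i$. That $\Lambda_i$ would be finite, contrary to Definition~\ref{d:admissible}\,(c). A cyclic group with property ($*$) is a finite $p$-group, which proves the last assertion.

(2) and (3). Let $M$ be a $kG$-module. The bar complex of $G$ with coefficients in $M$ is the colimit of the bar complexes of the $\Lambda_i$. So, by Proposition~\ref{p:homology},
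\[
H_2(G;M)=\varinjlim H_2(\Lambda_i;M)=0 .
\]
Thus $\hd_kG\le1$. By Shapiro's Lemma, the same bound holds for all subgroups of $G$.

Now let $X=K/A$ be a section of $G$ and let $M$ be a $kX$-module. Then $H_j(A;M)=0$ for $j\ge2$. Also $H_1(A;M)=H_1(A;\zz)\otimes M=0$, because $A$ is a $p$-group acting trivially on $M$ and $p$ is invertible in $k$. The Lyndon--Hochschild--Serre spectral sequence gives $H_2(X;M)\cong H_2(K;M)=0$. Hence $\hd_kX\le1$.

Suppose in addition that $X$ is infinite and finitely generated. Then $k$ is a finitely presented $kX$-module. It is not projective, since a free $kX$-module has no nonzero invariant vector. So it is not flat, and $\hd_kX=1$. Finally, by ($*$), $X$ has an infinite subgroup which satisfies the hypothesis on generators in Lemma~\ref{l:obstruction}. Therefore $X$ does not embed in a member of $\cc_1(k)$. This proves (3), and (2) is the case $X=G$.
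\end{proof}

\subsection{Higher dimensions}\label{ss:higher}

Taking the product of a group $K$ with $\zz$ raises each of $\hd_k$ and $\cd_k$ by exactly one. The upper bounds come from the spectral sequence of the product. For the lower bounds, let $\zz$ act trivially on a $kK$-module $M$. Then $H_n(K;M)$ is a summand of $H_{n+1}(K\times\zz;M)$, and similarly in cohomology.

\begin{corollary}\label{c:higher}
For each $\ell\ge1$, we have $\hd_k(G\times\zz^{\ell-1})=\ell$ and $G\times\zz^{\ell-1}\notin\cc_\ell(k)$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{t:main}\,(2). Suppose $G\times\zz^{\ell-1}=\varinjlim G_\lambda$, where $\cd_kG_\lambda\le\ell$. The group $\Lambda_0\times\zz^{\ell-1}$ is finitely presented, so its natural map to $G\times\zz^{\ell-1}$ factors through some $G_\lambda$. The kernel of the map to $G_\lambda$ lies in $\Lambda_0$. Hence the image in $G_\lambda$ has the form $E\times\zz^{\ell-1}$, where $E$ is a quotient of $\Lambda_0$ which maps onto $G$. Since $\cd_k(E\times\zz^{\ell-1})\le\ell$, we get $\cd_kE\le1$. But $E$ has property FA, so it is finite by Theorem~\ref{t:dunwoody}. This is impossible, because $G$ is infinite.
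\end{proof}

\begin{remarks}
(a) Every field contains the inverse of some prime, so the conjecture fails over every field. A single group $G$ serves for all fields of characteristic different from $p$.

(b) Countably presented flat modules have projective dimension at most one, so $\cd_kG\le2$. By Theorem~\ref{t:main}\,(2), $\cd_kG=2$.

(c) A locally finite $p$-group is a directed union of groups with $\cd_k=0$. Together with Theorem~\ref{t:main}\,(3), this shows that a section of $G$ belongs to $\cc_1(k)$ if and only if it is locally finite. Extensions of locally finite groups by locally finite groups are locally finite. So $G$ has no finite subnormal series with factors in $\cc_1(k)$.
\end{remarks}

\end{document}
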